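# Torsion free crystallographic groups with an arbitrary indecomposable holonomy group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite groups are holonomy groups of torsion free crystallographic groups with an indecomposable lattice, and for which of them the dimensions are unbounded. For a $p$-group other than $C_p$, $C_{p^2}$ and $C_2\times C_2$, every sufficiently large dimension occurs.

## Introduction

A *Bieberbach group* is a torsion free extension of a lattice $M\cong\mathbb Z^d$ by a finite group $G$ acting faithfully on $M$. These are the fundamental groups of closed flat manifolds, and $G$ is the holonomy group; see [4]. Auslander and Kuranishi [1] showed that every finite group occurs as $G$. In this paper we ask what remains of their theorem when $M$ is required to be indecomposable.

Hiss and Szczepański [14] proved that $M$ is never irreducible if $G\ne1$.

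Bovdi, Gudivok and Rudko [2] proved that the dimensions of the groups with indecomposable $M$ are unbounded for $G\cong C_{p^s}$, $s\ge3$, and they studied $C_{p^2}$ and $C_2\times C_2$ in detail. In [3] they proved unboundedness for $C_p\times C_p$ and $A_4$. They also treated cyclic groups whose order is divisible by a cube and by the square of each of its prime divisors, obtaining the dimensions $m|G|$ with $m$ prime to $|G|$.

More recently Drozd and Plakosh [8, 9] computed the cohomology of lattices over $C_2\times C_2$ and $A_4$, and classified a class of crystallographic groups with holonomy $C_2\times C_2$. To our knowledge, neither existence nor unboundedness had been decided for a general finite group.

We state the results in the notation of [2]. Let $G\neq1$ be finite, and let $K$ be $\mathbb Z$, $\mathbb Z_{(p)}$ or $\mathbb Z_p$, with field of fractions $F$. A *$KG$-lattice* is a $KG$-module that is free of finite rank over $K$. For a faithful lattice $M$, a $1$-cocycle $T:G\to FM/M$ gives a class in $H^1(G,FM/M)\cong H^2(G,M)$, and so an extension $\mathfrak{Crys}(G;M;T)$ of $M$ by $G$. Its *dimension* is the rank of $M$, and it is called *indecomposable* if $M$ is. Let $D_K(G)$ be the set of dimensions of the indecomposable torsion free groups $\mathfrak{Crys}(G;M;T)$. For $K\ne\mathbb Z$ this set is empty unless $G$ is a $p$-group.

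## Main Results

**Theorem 1.** *The set $D_{\mathbb Z}(G)$ is unbounded if and only if, for some prime $p$ dividing $|G|$, a Sylow $p$-subgroup of $G$ is neither $C_p$ nor $C_{p^2}$. For all other $G$ there are only finitely many indecomposable Bieberbach groups with holonomy group $G$, up to isomorphism.*

**Theorem 2.** *The set $D_{\mathbb Z}(G)$ is empty if and only if $|G|$ is squarefree and $G$ is one of the following:*

1. *a cyclic group;*
2. *a dihedral group;*
3. *a Frobenius group whose kernel has prime order.*

**Theorem 3.** *Suppose that $G$ has a normal $p$-complement and that its Sylow $p$-subgroup is not $1$, $C_p$, $C_{p^2}$ or $C_2\times C_2$. Then $D_{\mathbb Z}(G)$ contains every sufficiently large integer. If $G$ is a $p$-group, so do $D_{\mathbb Z_{(p)}}(G)$ and $D_{\mathbb Z_p}(G)$.*

**Corollary 1.** *Let $G$ be a $p$-group and $K$ any of the three rings. Then $D_K(G)$ is empty for $C_p$, finite and nonempty for $C_{p^2}$, and infinite with infinite complement for $C_2\times C_2$. In every other case its complement in $\mathbb N$ is finite.*

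The three exceptional cases of Corollary 1 follow from [2] and Theorems 1 and 2, and they show that no $p$-group can be added to Theorem 3. Theorem 3 covers all the cyclic groups of [2, Theorem 1] and [3, Theorem 1]. We do not determine the least element of $D_K(G)$, nor do we decide whether the normal $p$-complement in Theorem 3 is necessary.

## Preliminary results

Let $q$ be a prime divisor of $|G|$. We write $M_q=\mathbb Z_q\otimes M$ and $N_H=\sum_{h\in H}h$. The character of a lattice $L$ is $[L]$, and $\rho_G$ is the regular character. A *$\mathbb Q$-character* is the character of a $\mathbb QG$-module. An element is *$q$-singular* if $q$ divides its order. For a finite abelian group $A$, let $\mu(A)$ be its least number of generators.

A cohomology class is *$q$-special* if its restriction to every subgroup of order $q$ is nonzero. A $\mathbb Z_qG$-lattice $L$ is *special* if $H^2(G,L)$ contains a $q$-special class. A $\mathbb ZG$-lattice $M$ is *special* if every $M_q$ is. The next lemma is standard; see [4] and [6, §31].

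**Lemma 1.**

1. *$D_{\mathbb Z}(G)$ is the set of ranks of the faithful indecomposable special $\mathbb ZG$-lattices.*
2. *Let $\chi$ be a $\mathbb Q$-character, and for each $q$ let $L(q)$ be a $\mathbb Z_qG$-lattice with character $\chi$. Then there is a $\mathbb ZG$-lattice $M$ with $M_q\cong L(q)$ for all $q$.*
3. *If every $M_q$ has a direct summand with the $\mathbb Q$-character $\chi$, then so does $M$.*

We use the Krull–Schmidt theorem over $\mathbb Z_q$ freely. For a finitely generated $\mathbb Z_qG$-module $V$, let $\Omega V$ be the kernel of its projective cover. For a lattice $L$, let $\Omega^{-1}L=(\Omega L^*)^*$. We recall the following facts.

- $\hat H^i(H,\Omega V)\cong\hat H^{i-1}(H,V)$ for all $H\le G$, compatibly with restriction.
- $\Omega^{\pm1}L$ has no nonzero projective summand, and $\Omega^{\pm1}$ permute the nonprojective indecomposable lattices.
- Projective characters vanish on $q$-singular elements. Hence $[\Omega V]=-[V]$ on these elements, where $[V]=0$ if $V$ is finite.
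- $\operatorname{rank}L^G\ge\mu(\hat H^0(G,L))$.

A lattice is *stably indecomposable* if it is the sum of a nonprojective indecomposable lattice and a projective one. It suffices to check this on a subgroup containing a Sylow $q$-subgroup.

Put $W_i=\Omega^i\mathbb Z_q$. Then $[W_i]=(-1)^i$ on $q$-singular elements. The class of $1\in\hat H^0(G,\mathbb Z_q)$ shows that $W_2$ is special.

**Lemma 2.** *Suppose that $q^2\nmid|G|$. No $W_j$ with $j$ odd has an irreducible constituent in common with $W_2$. If an indecomposable projective lattice $Q$ has one, then $[Q]=[W_2]+[W_j]$ for some odd $j$.*

*Proof.* By Green [12], the characters $[W_i]$ are vertices of the Brauer tree of the principal block, the exceptional vertex standing for the sum of the exceptional characters. Moreover, every indecomposable projective lattice in that block has character $[W_i]+[W_{i+1}]$ for some $i$. Different vertices have no common constituent. Finally, $[W_i]\ne[W_j]$ when $i$ and $j$ have different parity, as their values on $q$-singular elements show. ∎

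Put $\Gamma=\mathbb Z_qG/\mathbb Z_qN_G$. Let $Z_0$ and $Z$ be the kernels of the maps $\mathbb Z_qG\to\mathbb F_q$ and $\Gamma\to\mathbb F_q$ induced by the augmentation. Lattices of this kind are familiar from the theory of almost split sequences; see [16].

**Lemma 3.** *Let a Sylow $q$-subgroup $P$ have order $q^s$.*

1. *If $s\ge2$, then $Z_0$ is stably indecomposable. If also $q^s\ne4$, then so is $Z$.*
2. *For even $i$, the connecting map $\partial:\hat H^i(G,\mathbb F_q)\to\hat H^{i+1}(G,Z)$ sends $q$-special classes to $q$-special classes.*

*Proof.* 1) Let $t_1,\dots,t_m$ represent the cosets $Pg$, and put $t=\sum t_i$. The element $t$ and the elements $t_i-t/m$ $(i\ge2)$ form a $\mathbb Z_qP$-basis of $\mathbb Z_qG$, and $N_G=N_Pt$. So, up to free summands, $Z_0|_P$ and $Z|_P$ are the radicals of the local rings $\mathbb Z_qP$ and $\mathbb Z_qP/\mathbb Z_qN_P$.

Let $\Lambda$ be either ring and $J$ its radical. An endomorphism of $J$ is right multiplication by some $x\in\mathbb Q_q\Lambda$ with $qx\in\Lambda$ and $(g-1)x\in\Lambda$ for all $g\in P$.

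For the first ring this gives $x\in\Lambda+\mathbb Z_qy$ with $y=N_P/q$. The element $y$ is central, with eigenvalues $0$ and $q^{s-1}$.

For the second ring, lift $qx$ to $\sum u_hh\in\mathbb Z_qP$. The conditions say that $h\mapsto u_h-u_1 \bmod q$ is a homomorphism $\varphi:P\to\mathbb F_q$. If $\varphi=0$, then $x\in\Lambda$. Otherwise $x\in\Lambda+y$, where
$$y=q^{-1}N_{\ker\varphi}\sum_{i=0}^{q-1}ig^i,\qquad\varphi(g)=1 .$$
This element is central. Its nonzero eigenvalues are $q^{s-1}/(\xi-1)$, with $\xi$ a primitive $q$th root of unity. They have positive valuation because $s\ge2$ and $q^s\ne4$.

The eigenvalues of an element of $\Lambda$ are all congruent modulo the maximal ideal of $\overline{\mathbb Z}_q$. Hence the same holds for $x$, and an idempotent $x$ is $0$ or $1$. Finally, $J$ is not projective, since $\mathbb F_q$ is not cohomologically trivial in the first case and $J$ has rank $q^s-1$ in the second.

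2) If $C$ has order $q$, then $\hat H^i(C,\Gamma)\cong\hat H^{i+1}(C,\mathbb Z_q)=0$. So the connecting map for $C$ is injective. ∎

Put $U_q=\Omega^2\mathbb F_q$. For $G\cong C_q\times C_q$ this is the module of [2, Lemma 12].

**Lemma 4.** *The lattice $U_q$ is special. It is indecomposable if $q^2$ divides $|G|$, and $U_q\cong W_1\oplus W_2$ otherwise. If a Sylow $q$-subgroup $P$ has $e$ generators, then $[U_q]$ is the character of a direct summand of $(\mathbb Z_qG)^e$.*

*Proof.* The class of $1\in\hat H^0(G,\mathbb F_q)$ is $q$-special. We have $U_q\cong\Omega Z_0$, so Lemma 3 applies if $q^2$ divides $|G|$. Otherwise $Z_0$ is the direct sum of the augmentation ideal and $\mathbb Z_qN_G$.

Let $Q_1\to Q_0\to\mathbb F_q$ begin a minimal projective resolution over $\mathbb Z_qG$. Then $[U_q]=[Q_1]-[Q_0]$. For a simple module $S$ we have $\operatorname{Hom}(Q_i,S)=\operatorname{Ext}^i_{\mathbb Z_qG}(\mathbb F_q,S)$. The sequence $0\to\mathbb Z_q\to\mathbb Z_q\to\mathbb F_q\to0$ gives
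$$\dim\operatorname{Hom}(Q_1,S)-\dim\operatorname{Hom}(Q_0,S)=\dim H^1(G,S)\le\dim H^1(P,S)\le e\dim S .$$
So $Q_1\cong Q_0\oplus Q$, where $Q$ is a summand of $(\mathbb Z_qG)^e$. ∎

**Lemma 5.** *For some even $d>0$ there is a $q$-special class in $H^d(G,\mathbb F_q)$. All powers of a $q$-special class of even degree are $q$-special. If $G$ contains $C_q\times C_q$, then for each even $d>0$ the numbers $\mu(H^{dj}(G,\mathbb Z_q))$ and $\dim H^{dj}(G,\mathbb F_q)$ are unbounded as $j$ varies.*

*Proof.* For $C$ of order $q$, the even part of $H^*(C,\mathbb F_q)$ is a polynomial ring $\mathbb F_q[t]$. The total Chern class of the regular representation of $G$ restricts to $(1-t^{q-1})^{|G|/q}$. This proves the first two assertions.

By the Evens–Venkov theorem [10], $H^{\rm even}(G,\mathbb Z_q)/q$ is a finitely generated algebra, and the corresponding algebra of any subgroup is a finite module over it. So its Krull dimension is at least $2$. The same is true of its subalgebra in degrees divisible by $d$, whose homogeneous components therefore have unbounded dimension. These components embed in $H^{dj}(G,\mathbb F_q)$. ∎

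The next lemma is the local part of Theorem 1. In Cases 3 and 4 we detect indecomposability by the cohomology of a subgroup, an idea used by Yakovlev [17].

**Lemma 6.** *Suppose that a Sylow $p$-subgroup $P\ne1$ of $G$ is neither $C_p$ nor $C_{p^2}$. Then there are indecomposable special $\mathbb Z_pG$-lattices $X$ with $\operatorname{rank}X^G$ arbitrarily large, such that $[X]$ is identically $0$ or identically $1$ on the $p$-singular elements.*

*Proof.* **Case 1.** *$P$ contains $C_p\times C_p$ and $|P|\ne4$.* Take a $p$-special $\zeta\in H^d(G,\mathbb F_p)$ with $d>0$ even, and put $X=\Omega^{1-dj}Z$. By Lemma 3, $X$ is indecomposable and $\partial(\zeta^j)\in H^{dj+1}(G,Z)\cong H^2(G,X)$ is $p$-special. Since $[Z]=\rho_G-1$, we have $[X]=1$ on $p$-singular elements. There is an exact sequence
$$\hat H^0(G,X)\cong H^{dj-1}(G,Z)\to H^{dj-1}(G,\Gamma)\to H^{dj-1}(G,\mathbb F_p),$$
whose middle term is isomorphic to $H^{dj}(G,\mathbb Z_p)$.

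Let $C$ have order $p$. The map $\Gamma\to\mathbb F_p$ is the transfer from $C$ of the $C$-map $\sum a_gg\mapsto\sum_{g\in C}a_g \bmod p$. So the last arrow factors through $H^{dj-1}(C,\mathbb F_p)\cong\mathbb F_p$. Hence $\mu(\hat H^0(G,X))\ge\mu(H^{dj}(G,\mathbb Z_p))-1$, which is unbounded by Lemma 5.

**Case 2.** *$P\cong C_2\times C_2$.* The class $x^2+xy+y^2\in H^2(P,\mathbb F_2)=\mathbb F_2[x,y]_2$ is $2$-special and invariant under $\operatorname{Aut}P$. Since $P$ is abelian, it comes from a $2$-special $\zeta\in H^2(G,\mathbb F_2)$. Put $X=\Omega^{-2j-2}U_2$. Then $\hat H^i(G,X)\cong\hat H^{i+2j}(G,\mathbb F_2)$, and Lemmas 4 and 5 give all that is required.

In the remaining cases $P$ is cyclic or generalized quaternion, of order $p^s$ with $s\ge3$. Let $C$ be its subgroup of order $p$, and let $H$ be the normalizer of $C$ in $G$. Then $C$ is the only subgroup of order $p$ in $H$, so $H\cap gHg^{-1}$ is a $p'$-group for $g\notin H$. By Mackey's formula, $(\operatorname{Ind}_H^GY)|_H$ is the sum of $Y$ and a projective lattice, for every $\mathbb Z_pH$-lattice $Y$. By Shapiro's lemma it therefore suffices to find indecomposable special lattices $Y$ over $H$, with $\mu(\hat H^0(H,Y))$ unbounded and $[Y]=0$ on $p$-singular elements. We then take for $X$ the nonprojective part of $\operatorname{Ind}_H^GY$.

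We shall put $Y=\Omega^2V$, where $V$ is a finite $\mathbb Z_pH$-module with the following properties.

- (a) There are subgroups $C\le Q\trianglelefteq H_0\le H$, with $Q$ a cyclic $p$-group, such that $Q$ acts trivially on $V$, $|Q|V=0$, and $V$ is indecomposable over $H_0$.
- (b) $V^H\not\subseteq pV$.
- (c) $\mu(H_1(H,V))$ is as large as we wish.

By (b), the restriction $\hat H^0(H,V)\to\hat H^0(C,V)=V/pV$ is nonzero, so $Y$ is special. Also $\hat H^0(H,Y)\cong H_1(H,V)$. Only indecomposability remains.

Suppose that $Y=Y_1\oplus Y_2$ with both summands nonzero, hence nonprojective. By Chouinard's theorem [5], a lattice is projective if it is projective over every elementary abelian $p$-subgroup. So neither $Y_i$ is projective over $Q$, and for each $i$ one of $H^1(Q,Y_i)$, $H^2(Q,Y_i)$ is nonzero. By (a), both $H^1(Q,Y)$ and $H^2(Q,Y)$ are isomorphic to the indecomposable $H_0$-module $V$. We may therefore assume that
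$$H^1(Q,Y_1)\cong V,\qquad H^2(Q,Y_1)=0,\qquad H^1(Q,Y_2)=0.\tag{1}$$
In each case we now construct $V$ and refute (1).

**Case 3.** *$P=\langle a\rangle$ is cyclic.* By Burnside's transfer theorem, the centralizer of $C$ has a normal $p$-complement $O$. Then $H/O\cong P\rtimes E$, where $E$ is cyclic of order dividing $p-1$, and $eae^{-1}=a^{\lambda(e)}$ for a faithful character $\lambda:E\to\mathbb Z_p^\times$. Put
$$V=\mathbb F_pv_0\oplus\bigoplus_{i=1}^m(\mathbb Z/p^2)v_i,\qquad yv_0=0,\quad yv_1=v_0,\quad yv_i=pv_{i-1}\ \ (i\ge2).$$
Then $y^2=py=0$. We obtain an $H/O$-module by letting $a$ act as $1+y$ and setting $ev_i=\lambda(e)^{-i}v_i$.

Take $H_0=P$ and $Q=\langle a^p\rangle$, so that $|Q|\ge p^2$. The radical $V'$ of $V$ has basis $v_0,pv_1,\dots,pv_m$. The two maps $p,y:V/V'\to V'$ form the indecomposable Kronecker pencil of size $(m+1)\times m$. This proves (a), and the vector $v_0$ proves (b).

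By periodicity, $H_1(P,V)$ is isomorphic to $\hat H^0(P,V)=V'$, twisted by a linear character of $E$. The characters of $E$ on $V'$ are $1,\lambda^{-1},\dots,\lambda^{-m}$. So $H_1(H,V)\cong H_1(P,V)^E$ has dimension at least $\lfloor m/|E|\rfloor$, which proves (c).

Since $\mathbb F_p$ is a summand of $V|_Q$, the lattice $U_p$ of the group $Q$ is a summand of $Y|_Q$. It is indecomposable by Lemma 4, so it is a summand of $Y_1|_Q$ or of $Y_2|_Q$. Its groups $H^1$ and $H^2$ are both nonzero, contrary to (1).

**Case 4.** *$P$ is generalized quaternion.* The group $\bar H=H/C$ contains $C_2\times C_2$. The class $\zeta\in H^2(\bar H,\mathbb F_2)$ of the central extension $H$ is $2$-special, because $H$ has only one involution. Let $V$ be the $2j$th cosyzygy of $\mathbb F_2$ over the algebra $\mathbb F_2\bar H$. It is indecomposable of odd dimension, and $\hat H^i(\bar H,V)\cong\hat H^{i+2j}(\bar H,\mathbb F_2)$.

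Thus (a) holds with $H_0=H$ and $Q=C$, and (b) holds since $\zeta^j\ne0$. The group $H_1(H,V)$ maps onto $H_1(\bar H,V)\cong\hat H^{2j-2}(\bar H,\mathbb F_2)$, so (c) follows from Lemma 5.

By (1), $Y_1|_C$ is the sum of $\dim V$ sign lattices and a free lattice. So $Y_1$ has odd rank. Since $2V=0$, multiplication by $2$ on $Y$, and hence on $Y_1$, factors through a projective lattice. It therefore equals $\sum_{h\in H}hfh^{-1}$ for a $\mathbb Z_2$-linear map $f$ of $Y_1$. Taking traces gives $2\operatorname{rank}Y_1\in8\mathbb Z_2$, a contradiction. ∎

## Proof of Theorem 1

By Jones [15], if all Sylow subgroups of $G$ are cyclic of cube-free order, then there are only finitely many indecomposable $\mathbb ZG$-lattices. Each has finite $H^2$, so there are only finitely many extensions.

Now let $p$ be as in Lemma 6, and let $\ell\ge|G|+2$. Choose $X$ by that lemma with $\operatorname{rank}X^G\ge\ell$. Call a $\mathbb ZG$-lattice $M$ *admissible* if it satisfies the following conditions.

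- $M_p$ is the sum of $X$, at most one copy of $\Omega X$, and a projective lattice.
- If $q\ne p$ and $q^2$ divides $|G|$, then $M_q$ is the sum of at most one copy of $U_q$ and a projective lattice.
- If $q^2\nmid|G|$, then $M_q$ is the sum of at most one copy of $W_2$, some lattices $W_j$ with $j$ odd, and a projective lattice.

Admissible lattices exist. Indeed, take a free $\mathbb ZG$-module of large rank, replace a projective cover of $X$ in its $p$-adic completion by $X\oplus\Omega X$, and apply Lemma 1.

If an admissible lattice is a direct sum of two lattices, then one of them has $X$ as a summand at $p$, and that one is admissible. So *every admissible lattice of least rank is indecomposable*. Let $M$ be such a lattice and put $\chi=[M]$. We shall make $M$ special without changing $\chi$.

Every $g\ne1$ is $q$-singular for some $q$, so admissibility gives $\chi(g)\le1$. Hence $|\chi(g)|\le2-\chi(g)$. Let $\varphi$ be an ordinary character, or a Brauer character extended by zero. Since $\langle\chi,1\rangle\ge\ell$, we obtain
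$$\operatorname{Re}\langle\chi,\varphi\rangle\ \ge\ \frac{\varphi(1)}{|G|}\Big(\chi(1)-\sum_{g\ne1}|\chi(g)|\Big)\ \ge\ \varphi(1)\big(\langle\chi,1\rangle-2\big)\ \ge\ (\ell-2)\varphi(1).\tag{2}$$
In particular, $\chi$ contains every irreducible character, and $M$ is faithful.

Suppose that $q\ne p$, that $q^2$ divides $|G|$, and that $M_q$ is projective. If $S$ is a simple $\mathbb F_qG$-module with Brauer character $\varphi$, then $\dim\operatorname{Hom}(M_q,S)=\langle\chi,\varphi\rangle$. So by (2), $M_q$ has a free summand of rank $\ell-2\ge|G|$. By Lemma 4 it has a projective summand with character $[U_q]$. Replace this summand by $U_q$.

Suppose that $q^2\nmid|G|$ and that $W_2$ is not a summand of $M_q$. The constituents of $W_2$ occur in $\chi$. By Lemma 2, $M_q$ has a projective summand with character $[W_2]+[W_j]$, where $j$ is odd. Replace it by $W_2\oplus W_j$.

By Lemma 1, the modified completions belong to a $\mathbb ZG$-lattice with character $\chi$. This lattice is faithful and special. It is also admissible of least rank, hence indecomposable. Its rank is at least $\ell$, and $\ell$ was arbitrarily large. ∎

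---

For Theorem 2 we need some facts about a Frobenius group $G=A\rtimes B$, where the kernel $A$ and the complement $B$ are cyclic of orders $m$ and $n$. Let $\xi_d$ be a primitive $d$th root of unity. For $d\mid m$, $d>1$, let $\psi_d$ be the character of the simple $\mathbb QG$-module $\mathbb Q(\xi_d)$. Here $A$ acts by multiplication and $B$ by Galois automorphisms. The character $\psi=\sum_d\psi_d$ is faithful and multiplicity free. It equals $-1$ on $A\setminus\{1\}$, and every $\psi_d$ vanishes outside $A$. Regarding characters of $B$ as characters of $G$, we have $\rho_G=\rho_B+n\psi$.

If $r$ is a prime divisor of $n$, the trivial lattice $\mathbb Z_r$ is special.

If $q$ is a prime divisor of $m$, then $n\mid q-1$. So each linear character $\lambda$ of $B$ defines a $\mathbb Z_qG$-lattice of rank one, also written $\lambda$. The lattice $\operatorname{Ind}_B^G\lambda$ is projective, with character $\lambda+\psi$. Let $\lambda_q$ be the faithful character by which $B$ acts on the Sylow $q$-subgroup of $A$. Since $H^2(G,\lambda)=\operatorname{Hom}_B(A,\lambda\otimes\mathbb Q_q/\mathbb Z_q)$, the lattice $\lambda$ is special exactly when $\lambda=\lambda_q$.

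**Lemma 7.** *Let $mn$ be squarefree and let $q\mid m$. The character of an indecomposable $\mathbb Z_qG$-lattice is one of*
$$\lambda,\quad\psi_q,\quad\lambda+\psi_q,\qquad\alpha,\quad\alpha',\quad\alpha+\alpha'.$$
*Here $\lambda$ is a linear character of $B$, and $\alpha$ is a $\mathbb Q_q$-irreducible constituent of $\psi_d$ for some $d>1$ dividing $m/q$. The map $\alpha\mapsto\alpha'$ is a bijection onto the $\mathbb Q_q$-irreducible constituents of $\psi_{dq}$. Every special lattice has $\lambda_q$ as a summand.*

*Proof.* By the Diederichsen–Reiner classification [6, §34], an indecomposable $\mathbb Z_qA$-lattice is a summand of $\mathbb Z[\xi_d]\otimes W$. Here $d\mid m/q$, and $W$ is $\mathbb Z_q$, $\mathbb Z_q[\xi_q]$ or $\mathbb Z_qC_q$. These lattices extend to $G$. Since $q\nmid n$, every indecomposable $\mathbb Z_qG$-lattice is a summand of some $\lambda\otimes\mathbb Z[\xi_d]\otimes W$.

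The case $d=1$ gives the first three characters. For $d>1$, split $\mathbb Z[\xi_d]\otimes\mathbb Z_q$ into the sums $S$ of the $B$-orbits of its unramified factors. Put $\alpha=[S]$ and $\alpha'=[S\otimes\mathbb Z_q[\xi_q]]$. Both are irreducible over $\mathbb Q_q$, because $\mathbb Q_q(\xi_q)$ is totally ramified. This gives the other three characters. Finally, $H^2(A,\mathbb Z[\xi_d]\otimes W)=0$ unless $d=1$ and $W=\mathbb Z_q$. ∎

## Proof of Theorem 2

By Theorem 1 we may assume that all Sylow subgroups are cyclic of cube-free order. By the Hölder–Burnside–Zassenhaus theorem, $G=A\rtimes B$, where $A=G'$ and $B$ are cyclic of coprime orders $m$ and $n$.

By Lemmas 1 and 4, there is a lattice $M$ with character $\rho_G$ such that each $M_q$ is the sum of $U_q$ and a projective lattice. It is special. The character of any summand of $M$ takes a constant value $a_q\in\{0,1,-1\}$ on the $q$-singular elements. We have $a_q=0$ if $q^2$ divides $|G|$, and $a_q=a_r$ if $G$ has an element of order $qr$. This way of comparing primes goes back to Gruenberg and Roggenkamp [13].

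**Case 1.** *Either $m=1$, or there is an element of order $qr$ with $q\mid m$ and $r\mid n$.* Then all the $a_q$ are equal, so a summand of $M$ has character $0$, $1$, $\rho_G-1$ or $\rho_G$. If $M$ is decomposable, it therefore has a trivial summand. Then $|G|$ is squarefree and $W_2\cong\mathbb Z_q$ for every $q$. Thus $H^2(G,\mathbb Z_q)\ne0$ for every $q$, and $G$ is abelian. So $M$ is indecomposable unless $G$ is cyclic of squarefree order.

In Cases 2 and 3 we assume that Case 1 does not hold. Then $G$ is a Frobenius group with kernel $A$.

**Case 2.** *$n$ is not squarefree.* The character of a summand of $M$ vanishes outside $A$ and is constant on $A\setminus\{1\}$. So it has the form $x\rho_B+z\psi$ with $x\in\{0,1\}$.

Write $M=M'\oplus M''$, where $M'$ is indecomposable and has the trivial constituent. Then $[M'']=z\psi$ with $z\le1$, because $-z=a_q$ for $q\mid m$. If $z=0$, we are done.

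If $z=1$, then for $q\mid m$ the lattice $M''_q$ is the sum of $W_1$ and a projective lattice. So $W_2$ is a summand of $M'_q$. For $r\mid n$, the group $A$ acts trivially on $U_r$ and has no nonzero fixed vector in $M''$. So $U_r$ is a summand of $M'_r$. Hence $M'$ is special. It is faithful because $[M']=\rho_B+(n-1)\psi$.

**Case 3.** *$n$ is squarefree, and either $m$ is not squarefree, or $m$ is composite and $n\ge3$.* Let $\omega$ be the sum of the faithful linear characters of $B$. We construct a new lattice $M$ with the faithful $\mathbb Q$-character $1+\omega+\psi$. Fix a prime $p\mid m$, with $p^2\mid m$ if possible.

For $r\mid n$, let $M_r$ be any lattice with this character that has a trivial summand. For $q\mid m$, $q\ne p$, let $M_q$ be the sum of $\operatorname{Ind}_B^G1$ and all faithful $\lambda$. These lattices are special.

If $m$ is squarefree, choose a faithful linear character $\nu\ne\lambda_p$, which is possible as $n\ge3$. Let $M_p$ be the sum of $\operatorname{Ind}_B^G\nu$, the trivial lattice, and all faithful $\lambda\ne\nu$. It is special.

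If $p^2\mid m$, put $X=\Omega Z$. As $p$ is odd, Lemma 3 shows that $X$ is indecomposable and special. We compute its character. Let $Q(\lambda)$ be the projective cover of $\lambda$, so that $[Q(\lambda)]=\lambda+\psi_p+\psi_{p^2}$. Up to a projective summand, $Z$ is the radical $J$ of $\mathbb Z_pP/\mathbb Z_pN_P$. Here $P=\langle a\rangle$ is the Sylow $p$-subgroup, on which $B$ acts by conjugation. The space $J/J^2$ has basis $p,\ a-1$, and $B$ acts on these by $1$ and $\lambda_p$. So $J$ has projective cover $Q(1)\oplus Q(\lambda_p)$, and
$$[X]=[Q(1)]+\lambda_p .$$
Let $M_p$ be the sum of $X$, a complement of $Q(1)$ in $\operatorname{Ind}_B^G1$, and all faithful $\lambda\ne\lambda_p$.

Lemma 1 now gives a special lattice $M$. A summand of $M$ has character $x+y\omega+\psi'$, where $x,y\in\{0,1\}$ and $\psi'$ is a sum of some $\psi_d$. For $q\mid m$, $q\ne p$, the character $x+\psi'$ is projective at $q$, and so vanishes on $q$-singular elements.

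If $m$ is squarefree, then $y\nu+\psi'$ is projective at $p$. Evaluating both characters at a generator of $A$ gives $x=y$. If $p^2\mid m$, then $x=y$ because $X$ contains both $1$ and $\lambda_p$, and $x+\psi'$ is projective at $p$.

In either case $x=y$, and $x+\psi'$ vanishes on $A\setminus\{1\}$. This forces $\psi'=x\psi$. So $M$ is indecomposable.

**Case 4.** *$G$ is one of the groups listed in the theorem.* These are exactly the groups not yet treated. Suppose that $M$ is faithful, indecomposable and special.

Let $r\mid n$, and let $O$ be the normal $r$-complement of $G$. The summand $M_r^O$ of $M_r$ is a $\mathbb Z_rC_r$-lattice with nonzero $H^2$. So $M_r$ has a trivial summand. If $G$ is cyclic, Lemma 1 gives $M\cong\mathbb Z$, a contradiction.

Let $G$ be a Frobenius group. The constituents of $\psi$ have $r$-defect zero. So $M_r$ is the sum of $M_r^A$ and of irreducible lattices. Consequently:

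$(*)$ If $\psi'$ is a sum of distinct $\psi_d$ occurring in $[M]$, then $M_r$ has a summand with character $1+\psi'$ for every $r\mid n$.

If $m=q$ is prime, Lemma 7 shows that $M_q$ has a summand with character $1$ or $1+\psi_q$. By $(*)$ and Lemma 1, this is the character of $M$. But $\lambda_q$ is a summand of $M_q$, a contradiction.

Finally let $n=2$, and let $\sigma$ be the sign character. Let $x$, $x'$ and $y_d$ be the multiplicities of $1$, $\sigma$ and $\psi_d$ in $[M]$. By Lemma 7, $\sigma$ is a summand of $M_q$ for every $q\mid m$. So it is not a summand of $M_2$, by Lemma 1. Thus $M_2^A$ is a sum of trivial and regular $C_2$-lattices, with at least one trivial summand. Hence $x>x'\ge1$. Put
$$\chi=1+\sum_{d:\ y_d\ge x}\psi_d .$$
By $(*)$, $M_2$ has a summand with character $\chi$. We show, block by block, that the same holds for $M_q$ when $q\mid m$.

Take a pair $\alpha,\alpha'$ from Lemma 7. Their multiplicities in $[M]$ are $y_d$ and $y_{dq}$. If both occur in $\chi$, then $M_q$ has a summand, possibly decomposable, with character $\alpha+\alpha'$. If just one occurs in $\chi$, it has the larger multiplicity, and so it is the character of a summand.

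Consider the principal block. If $y_q<x$, then $M_q$ has a trivial summand. If $y_q\ge x$, then $y_q>x'$, so $M_q$ has an indecomposable summand with character $\psi_q$ or $1+\psi_q$. If the latter does not occur, then $M_q$ also has a trivial summand. Either way it has a summand with character $1+\psi_q$.

By Lemma 1, $M$ has a summand with character $\chi$. This summand is nonzero, and it is proper because $\sigma$ does not occur in $\chi$. This contradiction completes the proof. ∎

---

For Theorem 3, let $P$ be a $p$-group, and put $R=\mathbb Z_p$ and $k=\mathbb F_p$. A bar over a vector or matrix denotes its residue. An $RP$-lattice is *absolutely indecomposable* if its endomorphism ring is local with residue field $k$.

Put $L^\flat=L/L^P$. Call $L$ *tight* if $L^\flat$ is absolutely indecomposable and $L$ has no trivial direct summand. A tight lattice is indecomposable, since in any decomposition one summand lies in $L^P$.

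Let $E(L)=\operatorname{Hom}_P(L^\flat,k)$, regarded as a space of functions on $L$. By Nakayama's lemma, $\dim E(L)\ge\operatorname{rank}L^\flat/|P|$. For a subgroup $C$ of order $p$, let $E_C(L)$ consist of those elements of $E(L)$ that lift to $C$-maps $L\to R$.

A *series* for $P$ is a sequence of tight lattices $L_n$, defined for large $n$, with classes $\alpha_n\in H^2(P,L_n)$, satisfying two conditions.

- $[L_n]=n\theta+\eta$, where $\theta\ne0$ and $\eta$ are fixed $\mathbb Q$-characters and $\langle\theta,1\rangle=0$.
- For each subgroup $C$ of order $p$, either $\alpha_n|_C\ne0$ for all $n$, or $C\not\le P'$ and $\dim E_C(L_n)\to\infty$.

The next lemma extends the device, used in [2, 3], of a fixed vector that splits off over a subgroup of order $p$.

**Lemma 8.** *Given a series and an integer $r\ge|P|$, there is for every large $n$ a tight special lattice with character $n\theta+\eta+r\cdot1$.*

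*Proof.* Write $L=L_n$ and $\alpha=\alpha_n$. Let $H_1,\dots,H_t$ be the subgroups of order $p$ for which the second alternative holds; note that $t\le r$. Let $E_0$ be the space of reductions of $P$-maps $L\to R$. Its dimension is $\langle\eta,1\rangle$.

The condition $\varphi_*\alpha=0$ in $H^2(P,k)$ defines a subspace of $E(L)$ of bounded codimension. So for large $n$ this subspace contains elements $\varphi_1,\dots,\varphi_r$, independent modulo $E_0$, with $\varphi_i\in E_{H_i}(L)$ for $i\le t$. Put
$$\tilde L=\{(z,x)\in R^r\oplus L:\ \bar z_i=\varphi_i(x)\text{ for all }i\}.$$
Then $\tilde L^P=pR^r\oplus L^P$ and $\tilde L^\flat\cong L^\flat$.

A $P$-map $f:\tilde L\to R$ has the form $(\sum c_iz_i+g(x))/p$. Here $c_i\in R$, $g\in\operatorname{Hom}_P(L,R)$ and $\sum\bar c_i\varphi_i+\bar g=0$. By independence, all $c_i$ and $g$ are divisible by $p$. As $L$ has no trivial summand, it follows that $f(\tilde L^P)\subseteq pR$. So $\tilde L$ has no trivial summand, and it is tight.

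The extension $0\to pR^r\to\tilde L\to L\to0$ is a pullback along $(\varphi_i):L\to k^r$. Hence $\alpha$ lifts to some $\tilde\alpha\in H^2(P,\tilde L)$. For $i\le t$, lift $\varphi_i$ to an $H_i$-map $\tilde\varphi_i:L\to R$, and put $\pi_i(z,x)=(z_i-\tilde\varphi_i(x))/p$. This is an $H_i$-map $\tilde L\to R$. Let $\iota_j:R\to\tilde L$ send $1$ to $(pe_j,0)$, where $e_j$ is the $j$th standard basis vector. Then $\pi_i\iota_j=\delta_{ij}$.

Since $H_i\not\le P'$, the restriction $H^2(P,R)\to H^2(H_i,R)$ is onto. So we can choose $\gamma_j\in H^2(P,R)$ such that $\beta=\tilde\alpha+\sum_{j\le t}\iota_{j*}\gamma_j$ satisfies $\pi_{i*}(\beta|_{H_i})\ne0$ for every $i\le t$. As $\beta$ still maps to $\alpha$, it is $p$-special. ∎

The lattices below are built from matrix problems, in the manner of Dade [7] and of [3, 8].

**Lemma 9.** *Let $P$ be $C_p\times C_p$ or $C_{p^3}$ with $p$ odd, or $C_{16}$, or a noncyclic group of order $8$. Then $P$ has a series with $\theta=\rho_P-1$ and $\eta=0$.*

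*Proof.* Let $J$ be the nilpotent Jordan block of size $n$ over $k$. In each case we construct a lattice $L$ with character $n(\rho_P-1)$ and a ring homomorphism $\operatorname{End}L\to k[J]$ whose kernel consists of topologically nilpotent elements. Then $L=L^\flat$ is tight.

First let $|P|\ne8$. Let $R_1,\dots,R_t$ be the rings of integers of the nontrivial simple components of $\mathbb Q_pP$. Each has residue field $k$. We define a sublattice $L\subseteq\bigoplus R_i^n$ that projects onto every summand. Its endomorphisms are then tuples of matrices $f_i$ over $R_i$.

For $C_p\times C_p$ and $C_{16}$ we have $t\ge4$. Define $L$ by
$$\bar x_3=\bar x_1+\bar x_2,\qquad\bar x_i=\bar x_1+J\bar x_2\quad(i\ge4).$$
Preservation of these equations forces all the $\bar f_i$ to equal one matrix commuting with $J$.

For $P=\langle a\rangle\cong C_{p^3}$ we have $t=3$. Put $\pi=a-1$. Since $p$ is odd, $R_i/\pi^2R_i=k[\pi]/(\pi^2)$. Write $x_i\equiv u_i+\pi v_i$ modulo $\pi^2$, with $u_i,v_i\in k^n$. Define $L$ by
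$$u_1=u_2=u_3,\qquad v_3-v_1=J(v_2-v_1).$$
This is an $RP$-submodule. The first equations force $\bar f_1=\bar f_2=\bar f_3$. The elements with $u_i=0$ and $v_1=0$ then show that this matrix commutes with $J$.

In these cases take $\alpha_n=0$. Each subgroup $C$ of order $p$ acts trivially on some $R_i$. The coordinates of $\bar x_i$ then show that $\dim E_C(L)\ge n$.

Now let $P$ be noncyclic of order $8$. Choose a central subgroup $C=\langle z\rangle$ with $\bar P=P/C=\langle a,b\rangle\cong C_2\times C_2$. Let $I$ be the augmentation ideal of $R\bar P$, and let $\varphi_1,\varphi_2$ be a basis of $\operatorname{Hom}_P(I,k)$. Put $\Psi=RP/(1+z)$, so that $\Psi/2\Psi=k\bar P$. Let $\tau=(a-1)(b-1)$, which spans the fixed vectors of $k\bar P$. Define
$$L=\{(x,w)\in I^n\oplus\Psi^n:\ w\bmod2=\tau\,(\varphi_1(x)+J\varphi_2(x))\},$$
where the $\varphi_i$ act coordinatewise. There is an exact sequence
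$$0\to2\Psi^n\to L\to I^n\to0.\tag{3}$$

An endomorphism of $L$ is a pair of matrices $f,g$ over the local rings $\operatorname{End}I=R\bar P/RN_{\bar P}$ and $\operatorname{End}\Psi$. Their residues satisfy $\bar g(u+Jv)=\bar fu+J\bar fv$ for all $u,v\in k^n$. So $\bar f=\bar g\in k[J]$.

The transfer $P\to C$ is the trivial map $h\mapsto h^4$. So the corestriction $H^2(P,R\bar P)\cong H^2(C,R)\to H^2(P,R)$ is zero. The generator of $H^2(P,R\bar P)$ therefore comes from a class $\alpha\in H^2(P,I)$. Its restriction to $C$ is the class of $(a-1)(b-1)$ in $H^2(C,I)=I/2I$. This is nonzero, and it is killed by $\varphi_1$ and $\varphi_2$.

Place $\alpha$ in the first summand of $I^n$. The obstruction to lifting it along (3) lies in $H^3(P,2\Psi^n)$. Since (3) is a pullback along $\varphi_1+J\varphi_2$, the obstruction restricts to zero on $C$. As $\Psi$ is induced from $C$, this restriction map is injective. So $\alpha$ lifts to a class $\alpha_n\in H^2(P,L)$, and $\alpha_n|_C\ne0$.

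Any other subgroup $C'$ of order $2$ is not contained in $P'$, because $P'\le C$. The lattice $I$ maps onto the sign lattice of $P$ with kernel $CC'$. Hence $\dim E_{C'}(L)\ge n$. ∎

**Lemma 10.** *Let $P$ be a $p$-group other than $1$, $C_p$, $C_{p^2}$ and $C_2\times C_2$, and let $c\ge1$. Every sufficiently large integer is the rank of an indecomposable special $RP$-lattice $X$ such that $[X]-c\rho_P$ is a $\mathbb Q$-character.*

*Proof.* First let $P\not\cong C_8$. Then $P$ contains one of the groups of Lemma 9. We show that $P$ has a series with $[L_n]\ge c\rho_P$ for large $n$. For the groups of Lemma 9, this follows by applying Lemma 8 with $r\ge c$.

Suppose that it holds for a subgroup $Q$ of index $p$ in $P$. By Lemma 8 we may assume that the members $X_n$ of the series for $Q$ are special. Put $L=\operatorname{Ind}_Q^PX_n$. Then $[L]\ge c\rho_P$. The lattice $L|_Q$ is a sum of conjugates of $X_n$, so it has no trivial summand.

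Put $Y=L^\flat$. Then $Y/Y^Q\cong\operatorname{Ind}_Q^PX_n^\flat$. By Green's theorem [11], induction in a $p$-group preserves absolute indecomposability, so $Y/Y^Q$ is absolutely indecomposable. If $Y$ were decomposable, it would have a nonzero summand inside $Y^Q$. The sublattice $L^Q$ would map onto this summand, giving a trivial summand of $L|_Q$. Thus $Y$ is indecomposable. Its local endomorphism ring maps to $\operatorname{End}(Y/Y^Q)$, and so has residue field $k$. Hence $L$ is tight.

By Shapiro's lemma, $H^2(P,L)$ contains a class that is nonzero on every subgroup of order $p$ in $Q$. If $C$ has order $p$ and $C\not\le Q$, then $C\not\le P'$ and $L|_C$ is free. So $E_C(L)=E(L)$, whose dimension tends to infinity. The lattices $L$ therefore form a series for $P$, which completes the induction.

Now apply Lemma 8 to this series with $\theta(1)$ consecutive values of $r$. The resulting ranks $n\theta(1)+\eta(1)+r$ include all large integers.

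It remains to treat $P\cong C_8$. Let $R_i=R[\xi_{2^i}]$ for $0\le i\le3$; the ranks are $1,1,2,4$. Consider the quiver with arrows from each of the vertices $1,2$ to each of the vertices $0,3$. Take a walk of at least four vertices around it, in the cyclic order $0,1,3,2$. Place one basis vector at each vertex visited, and join consecutive vectors by the corresponding arrow. This gives an indecomposable string representation over $k$, with dimensions $n_i$ and matrices $A_{ij}$. Define $X\subseteq\bigoplus R_i^{n_i}$ by
$$\bar x_0=A_{01}\bar x_1+A_{02}\bar x_2,\qquad\bar x_3=A_{31}\bar x_1+A_{32}\bar x_2 .$$
The lattice $X$ projects onto every summand. An idempotent endomorphism of $X$ reduces to one of the string representation, so it is $0$ or $1$. Thus $X$ is indecomposable.

Let $C$ be the subgroup of order $2$. By periodicity, the restriction on $H^2$ is the natural map $X^P/N_PX\to X^C/N_CX$. Take $u\in R^{n_0}$ with $\bar u\ne0$. The fixed vector $(2u,0,0,0)$ is not of the form $N_Cx=(2x_0,2x_1,2x_2,0)$ with $x\in X$, since $x_1=x_2=0$ forces $\bar x_0=0$. So $X$ is special.

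Each full turn of the walk contributes $\rho_P$ to $[X]$. Consecutive terms of the cyclic sequence $1,1,4,2$ have every sum from $1$ to $7$. So all large ranks occur. ∎

## Proof of Theorem 3

Let $O$ be the normal $p$-complement. Put $P=G/O$ and $\varepsilon=N_O/|O|\in\mathbb Z_pG$. For some $c\ge1$ there is an exact sequence
$$0\to Y\to(\mathbb ZG)^{c+1}\to\mathbb ZG\to\mathbb Z\to0 .$$
Then $[Y]=1+c\rho_G$, and each $Y_q$ is the sum of $W_2$ and a projective lattice.

By Lemma 10, every large integer is the rank of an indecomposable special $\mathbb Z_pP$-lattice $X$ such that $[X]-1-c\rho_P$ is the character of a $\mathbb ZP$-lattice $S$. Regard $X$ and $S$ as $G$-lattices. By Lemma 1 there is a $\mathbb ZG$-lattice $M$ with
$$M_p\cong X\oplus(1-\varepsilon)(\mathbb Z_pG)^c,\qquad M_q\cong Y_q\oplus S_q\quad(q\ne p).$$
It is faithful and special, and its rank is $\operatorname{rank}X+c(|G|-|P|)$.

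Suppose that $M=M'\oplus M''$, with $X$ a summand of $M'_p$. Then $M''_p$ is projective, and $O$ has no nonzero fixed vector in $M''$. Since $O$ acts trivially on $S$, the lattice $M''_q$ is a summand of $Y_q$ for each $q\ne p$. Hence $[M'']$ takes only the values $0$ and $1$ on the nonidentity elements. On the other hand $\langle[M''],1\rangle=0$, so $M''=0$. Thus $M$ is indecomposable, and $D_{\mathbb Z}(G)$ contains all large integers.

If $G$ is a $p$-group, then $M_p\cong X$. For each of the three rings $K$, the lattice $K\otimes M$ is therefore faithful and indecomposable. The group $H^2(G,K\otimes M)\cong H^2(G,X)$ contains a $p$-special class, which defines a torsion free extension. ∎

## References

1. L. Auslander, M. Kuranishi, *On the holonomy group of locally Euclidean spaces*, Ann. of Math. 65 (1957), 411–415.
2. V. A. Bovdi, P. M. Gudivok, V. P. Rudko, *Torsion-free groups with indecomposable holonomy group. I*, J. Group Theory 5 (2002), 75–96; arXiv:math/0107017.
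3. V. A. Bovdi, P. M. Gudivok, V. P. Rudko, *Torsion-free crystallographic groups with indecomposable holonomy group. II*, J. Group Theory 7 (2004); arXiv:math/0312500.
4. L. S. Charlap, *Bieberbach Groups and Flat Manifolds*, Springer, 1986.
5. L. G. Chouinard, *Projectivity and relative projectivity over group rings*, J. Pure Appl. Algebra 7 (1976), 287–302.
6. C. W. Curtis, I. Reiner, *Methods of Representation Theory*, Vol. I, Wiley, 1981.
7. E. C. Dade, *Some indecomposable group representations*, Ann. of Math. 77 (1963), 406–412.
8. Yu. Drozd, A. Plakosh, *Cohomologies of regular lattices over the Kleinian 4-group*, arXiv:2201.11833.
9. Yu. Drozd, A. Plakosh, *Representations and cohomologies of the alternating group of degree 4*, arXiv:2404.09070.
10. L. Evens, *The Cohomology of Groups*, Oxford University Press, 1991.
11. J. A. Green, *On the indecomposable representations of a finite group*, Math. Z. 70 (1959), 430–445; see also [6, §19].
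12. J. A. Green, *Walking around the Brauer tree*, J. Austral. Math. Soc. 17 (1974), 197–213.
13. K. W. Gruenberg, K. W. Roggenkamp, *Decomposition of the augmentation ideal and of the relation modules of a finite group*, Proc. London Math. Soc. (3) 31 (1975), 149–166.
14. G. Hiss, A. Szczepański, *On torsion free crystallographic groups*, J. Pure Appl. Algebra 74 (1991), 39–56.
15. A. Jones, *Groups with a finite number of indecomposable integral representations*, Michigan Math. J. 10 (1963), 257–261.
16. S. Kawata, *On Auslander–Reiten components and projective lattices of $p$-groups*, Osaka J. Math. 38 (2001), 487–499.
17. A. V. Yakovlev, *Homological definability of $p$-adic representations of groups with cyclic Sylow $p$-subgroup*, An. Ştiinţ. Univ. Ovidius Constanţa Ser. Mat. 4 (1996), 206–221.
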